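\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\IK}{\mathcal{I}(K)}
\newcommand{\BV}{\mathcal{B}(V_0^\perp)}
\newcommand{\lo}{\lambda_{opt}}
\newcommand{\tC}{\widetilde C}
\newcommand{\tD}{\widetilde D}
\newcommand{\tJ}{\widetilde J}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rank}{\operatorname{rank}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Minimal drift for optimal Fokker-Planck equations]{Minimal drift for the fastest convergence of a Fokker-Planck equation to a given Gaussian}
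\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arnold and Signorello showed that every Gaussian on $\R^d$ is the equilibrium of a Fokker-Planck equation that has both the maximal decay rate and any prescribed multiplicative constant $c>1$. They bounded the Frobenius norm of its drift matrix by $\mathcal O(\sqrt\kappa\,d^{3/2})$, where $\kappa$ is the condition number of the covariance. We reduce this to $\mathcal O(d\sqrt{d+\kappa})$ with an explicit tridiagonal drift, and we prove a lower bound for all admissible equations. For the worst covariance with given $\kappa$, the ratio of the two bounds tends to $1$ as $d\to\infty$, uniformly in $\kappa$ and $c$. We also find the exact asymptotics of the minimal drift for a large class of individual covariances.

Finally we prove that time-dependent coefficients lower the growth in the dimension from $d^{3/2}$ to $d$: their worst-case cost is $\sqrt\kappa\,d\,(1+1/\log c)$, up to absolute constants.
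\end{abstract}

\maketitle

\noindent{\tiny KEYWORDS: Fokker-Planck equation, hypocoercivity, minimal drift, tridiagonal matrices, Landau density}\\
{\tiny MSC 2020: 35Q84, 35B40, 15A29, 82C31}

\section{Introduction}

We consider linear Fokker-Planck (FP) equations on $\R^d$, $d\ge2$, with a prescribed Gaussian steady state, and we ask how strong their drift must be to produce the fastest possible convergence. That an anti-symmetric drift can speed up the convergence goes back to \cite{HHS}. Leli\`evre, Nier and Pavliotis \cite{LNP} constructed optimal drifts for the identity as diffusion matrix. Guillin and Monmarch\'e \cite{GM} optimized also over diffusion matrices of bounded trace, and found that the best rate is the largest eigenvalue of the inverse covariance. Arnold and Signorello \cite{AS} then proved that this rate is compatible with every multiplicative constant $c>1$.

These questions come from sampling. The FP-equation governs the law of an Ornstein-Uhlenbeck process, and a large drift matrix forces small time steps when this process is simulated. For this reason both \cite{GM} and \cite{AS} estimate the Frobenius norm of their drift matrix, by $\mathcal O(\sqrt\kappa\,d^2)$ and $\mathcal O(\sqrt\kappa\,d^{3/2})$, respectively. Minimizing this norm for given $c$ is proposed as the criterion of optimality in \cite[\S4.2]{AS}. For identity diffusion, the discretization error itself was recently included in the optimization in \cite{ZMSZ}. We are not aware of an earlier improvement of the bound in \cite{AS}, nor of a lower bound in high dimension.

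Here we solve this minimization problem asymptotically, in terms of the three parameters $d$, $\kappa$ and $c$ that appear in the bound of \cite{AS}. It turns out that $d$ and $\kappa$ enter as $d\sqrt{d+\kappa}$. The exponent $3/2$ is unavoidable for constant coefficients, but it drops to $1$ for time-dependent ones.

\medskip
{\bf Notation:} We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the spectral norm, $\|\cdot\|_\F$ for the Frobenius norm, and $e_1,e_2,\dots$ for the standard basis. The covariance matrix $K$ is symmetric with eigenvalues $0<k_1\le\dots\le k_d$. Its condition number is $\kappa(K)=k_d/k_1$, and $m$ is the multiplicity of $k_1$. Throughout, $c>1$ and $\tau:=\log c$.

\medskip
In \S\ref{sec2} we state the problem and the results from the literature that we use. The main theorem and its time-dependent counterpart are proved in \S\ref{sec3}. Examples follow in \S\ref{sec4}, and \S\ref{sec5} summarizes what is settled and what is not.

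\section{Formulation of the minimization problem and existing results}\label{sec2}

Let $f_{\infty,K}$ be the centered Gaussian density with covariance $K$. Let $V_0^\perp$ be the orthogonal complement of $f_{\infty,K}$ in $\mathcal H:=L^2(\R^d,f_{\infty,K}^{-1})$. We study
\begin{equation}\label{FP}
 \partial_tf=-L_{C,D}f:=\operatorname{div}_x(D\nabla_xf+Cxf)
\end{equation}
with real $d\times d$ matrices $C$ and $D=D^T\ge0$. As in \cite{GM,AS}, $\IK$ is the set of pairs $(C,D)$ with $L_{C,D}f_{\infty,K}=0$ and $\tr D\le d$. Put
\[
 \tC:=K^{-1/2}CK^{1/2},\qquad \tD:=K^{-1/2}DK^{-1/2},\qquad \tJ:=\tC-\tD .
\]
Then $L_{C,D}f_{\infty,K}=0$ holds if and only if $\tJ$ is anti-symmetric \cite[Lemma 2.1]{AS}. The decay of \eqref{FP} is described by the matrix $\tC$:

\begin{theorem}[\cite{ASS}]\label{thm:ASS}
Let $(C,D)\in\IK$, and let $C$ be positive stable, i.e.\ all its eigenvalues have positive real part. Then $\|e^{-L_{C,D}t}\|_{\BV}=\|e^{-\tC t}\|$ for all $t\ge0$.
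\end{theorem}

The largest decay rate within $\IK$ is $\lo:=1/k_1$, see \cite{GM}. We call a pair $(C,D)\in\IK$ \emph{$c$-optimal} if
\begin{equation}\label{decay}
 \|e^{-L_{C,D}t}\|_{\BV}\le c\,e^{-\lo t},\qquad t\ge0 .
\end{equation}
The first moments of solutions to \eqref{FP} satisfy $\dot x=-Cx$. Hence \eqref{decay} forces $C$ to be positive stable, and it is equivalent to $\|e^{-\tC t}\|\le ce^{-\lo t}$. The result that we shall improve is the following.

\begin{theorem}[Theorem 3.1 in \cite{AS}]\label{thm:AS}
For all $K$ and $c>1$ there is a $c$-optimal pair with $\|D\|_\F=d$ and
\begin{equation}\label{ASbound}
 \|C\|_\F\le\lo\Big[d+\sqrt{\kappa(K)}\,\frac{2\pi c^2}{\sqrt3\,(c^2-1)}\,\sqrt d\,(d-1)\Big].
\end{equation}
\end{theorem}

We measure the necessary drift by
\[
 \Gamma(K,c):=\lo^{-1}\inf\{\|C\|_\F:\ (C,D)\text{ is $c$-optimal}\}.
\]
The following are quantitative forms of the questions (Q4) and (Q5) in \cite{AS}.
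\begin{enumerate}[(P1)]
\item What is the best bound on $\Gamma(K,c)$ in terms of $d$, $\kappa(K)$ and $c$, and which pairs realize it?
\item How does $\Gamma(K,c)$ behave for individual covariances?
\item Can time-dependent coefficients give the same decay with a smaller drift?
\end{enumerate}

\subsection{Time-dependent coefficients}
We call a family $(C(t),D(t))\in\IK$, $t\ge0$, \emph{admissible} if it is piecewise smooth with non-accumulating discontinuities, each $C(t)$ is positive stable, and the initial value problem for \eqref{FP} has a unique solution in $C([0,\infty);\mathcal H)$. Let $S(t,s)$ be its propagator from time $s$ to time $t$, and let $T(t,s)$ be that of $\dot x=-\tC(t)x$. By \cite[\S2.1]{AS},
\begin{equation}\label{ST}
 \|S(t,s)\|_{\BV}=\|T(t,s)\|,\qquad 0\le s\le t .
\end{equation}
In \cite[\S4.3]{AS} the benefit of such families was explored numerically for $d=2$.

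\section{Main result}\label{sec3}

For given $d$ and $\tau=\log c$ we define
\begin{equation}\label{Phi}
 \Phi(N,\delta):=2dN+\frac{\pi^2}{3\tau^2}\,dN^2+\frac{\delta N^2}{3}\Big(1+\frac{\pi^2}{\tau^2}\Big),
 \qquad \theta(N):=\frac{5\log(1+N)}{\sqrt N}.
\end{equation}
The covariance enters through
\[
 \varphi(r):=r+\frac1r-2,\qquad \delta_p(K):=\sum_{j=1}^{d-p}\varphi\Big(\frac{k_{j+p}}{k_j}\Big)\le p\,\varphi(\kappa(K)).
\]
To see the inequality, note that $x\mapsto\varphi(e^x)$ is convex and vanishes at $0$. Hence it is superadditive on $[0,\infty)$, and one can sum over each residue class modulo $p$.

\begin{theorem}\label{thm:main}
Let $K$ and $c>1$ be given.
\begin{enumerate}
\item[(a)] For each $p\in\{1,\dots,m\}$ there is an explicit $c$-optimal pair with $\rank D=p$ and
\[
 \|C\|_\F^2\le\lo^2\,\Phi\big(\lceil d/p\rceil,\delta_p(K)\big).
\]
In an eigenbasis of $K$, the matrix $C$ has $2d-p$ non-zero entries. For $p=1$ it is tridiagonal, and $\|D\|_\F=d$.
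\item[(b)] Every $c$-optimal pair satisfies
\[
 \|C\|_\F^2\ge\big(1-\theta(d/m)\big)\,\lo^2\,\Phi\big(d/m,\varphi(k_2/k_1)\big).
\]
\end{enumerate}
\end{theorem}

This answers (P1) asymptotically, and (P2) for a large class of covariances:

\begin{corollary}\label{cor}
\
\begin{enumerate}
\item[(a)] For all $d\ge2$, $\kappa>1$ and $c>1$,
\[
 1-\theta(d)\le
 \frac{\sup\{\Gamma(K,c)^2:\ \kappa(K)=\kappa\}}
 {2d^2+\frac{\pi^2d^3}{3\log^2c}+\frac{(\kappa-1)^2}{3\kappa}\big(1+\frac{\pi^2}{\log^2c}\big)d^2}\le1 .
\]
\item[(b)] Fix $c>1$. Along any sequence of covariances with $d/m\to\infty$ and $\delta_m(K)=o(d)$,
\[
 \Gamma(K,c)=(1+o(1))\,\frac{\pi}{\sqrt3\,\log c}\,\frac{d^{3/2}}m .
\]
The condition on $\delta_m(K)$ holds in particular if $\kappa(K)=o(d/m)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The denominator in (a) is $\Phi(d,\varphi(\kappa))$. Apply Theorem \ref{thm:main}(a) with $p=1$, and Theorem \ref{thm:main}(b) with $K=\diag(1,\kappa,\dots,\kappa)$. For (b) take $p=m$. Then the second term in \eqref{Phi} dominates in both bounds.
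\end{proof}

In all proofs we assume that
\[
 K=\diag(k_1,\dots,k_d),\qquad k_1=\lo=1 .
\]
This is achieved by a rotation and by replacing $(K,C,D,t)$ with $(\lo K,C/\lo,D,\lo t)$. Then $C_{ij}=\sqrt{k_i/k_j}\,\tC_{ij}$. The first lemma separates the cost of the spectrum of $C$ from the cost of the anisotropy of $K$.

\begin{lemma}\label{lem:structure}
Let $(C,D)$ be $c$-optimal. Then the eigenvalues of $\tC$ are $1+i\omega_j$, $j=1,\dots,d$, with $\omega_j\in\R$. The matrix $\tD=D$ has trace $d$ and vanishes outside its leading $m\times m$ block. With $W:=\sum_j\omega_j^2$ we have
\begin{equation}\label{identity}
 \|C\|_\F^2=2\|D\|_\F^2-d+W+\sum_{i<j}\varphi(k_j/k_i)\,\tJ_{ij}^2 .
\end{equation}
If $m=1$, then also
\begin{equation}\label{column}
 |\tJ e_1|^2=\frac{d^2-1}3+\frac Wd .
\end{equation}
\end{lemma}

\begin{proof}
All eigenvalues of $\tC$ have real part at least $1$. Thus
\[
 d\le\tr\tC=\sum_jD_{jj}/k_j\le\tr D\le d .
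\]
So all real parts equal $1$, $\tr D=d$, and $D_{jj}=0$ for $j>m$. Since $D\ge0$, the claims on $D$ follow. In particular $\tC_{ij}=\tJ_{ij}=-\tC_{ji}$ whenever $k_i\ne k_j$, which gives
\[
 \|C\|_\F^2=\|\tC\|_\F^2+\sum_{i<j}\varphi(k_j/k_i)\tJ_{ij}^2 .
\]
Now \eqref{identity} follows from $\|\tC\|_\F^2=\|D\|_\F^2+\|\tJ\|_\F^2$ and
\begin{equation}\label{trace2}
 \|D\|_\F^2-\|\tJ\|_\F^2=\tr(\tC^2)=d-W .
\end{equation}
For $m=1$ we have $\tD=de_1e_1^T$. Hence $d-3W=\tr(\tC^3)=\tr(\tD^3)+3\tr(\tD\tJ^2)=d^3-3d|\tJ e_1|^2$.
\end{proof}

By \eqref{identity}, the frequencies $\omega_j$ should be packed as densely as \eqref{decay} permits, and $\tJ$ should only couple directions of similar variance. The following construction does both.

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
\textbf{Step 1} (the building block). Let $A_1$ be the $1\times1$ matrix $(1)$. For $n\ge2$ let
\begin{equation}\label{An}
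 A_n:=\begin{pmatrix}
 n&a_1&&\\ -a_1&0&\ddots&\\ &\ddots&\ddots&a_{n-1}\\ &&-a_{n-1}&0
 \end{pmatrix},\qquad
 a_j:=\sqrt{\frac{(n^2-j^2)(1+\beta^2j^2)}{4j^2-1}},
\end{equation}
where $\beta:=\frac{n-1}n\,\frac\pi\tau$. By Lemma \ref{lem:spectrum} in the Appendix, $A_n$ has the eigenvalues $1+i\omega_j$ with $\omega_j=\beta(2j-1-n)$, $j=1,\dots,n$. The $a_j$ decrease with $j$. Hence
\begin{equation}\label{Anbounds}
 \sum_{j=1}^n\omega_j^2=\frac{\beta^2n(n^2-1)}3\le\frac{\pi^2}{3\tau^2}\,n(n-1)^2,\qquad
 a_j^2\le a_1^2\le\frac{n^2}3\Big(1+\frac{\pi^2}{\tau^2}\Big).
\end{equation}

\textbf{Step 2} (decay). We claim that
\begin{equation}\label{Andecay}
 \|e^{-A_nt}\|\le ce^{-t},\qquad t\ge0 .
\end{equation}
This is clear for $n=1$. For $n\ge2$ let $x(t)=e^{-A_nt}x(0)$ and $g(t):=2ne^{2t}x_1(t)^2$. Since the eigenvalues are simple, $g(t)=|\sum_{j=1}^n\gamma_je^{-i\omega_jt}|^2$ with some $\gamma_j\in\CC$. Thus $g$ has the period $t_*:=\pi/\beta$ and the mean value $\bar g=\sum_j|\gamma_j|^2$. The Cauchy-Schwarz inequality gives $0\le g\le n\bar g$. From $\frac{d}{dt}|x|^2=-e^{-2t}g$ we obtain
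\[
 e^{2t}|x(t)|^2=\int_0^\infty e^{-2s}g(t+s)\,ds=\frac1{1-e^{-2t_*}}\int_0^{t_*}e^{-2s}g(t+s)\,ds .
\]
On $[0,t_*]$ the function $g(t+\cdot)$ has integral $\bar gt_*$ and values in $[0,n\bar g]$. Since $e^{-2s}$ is decreasing, we get for every $t\ge0$
\[
 n\bar g\int_{t_*-t_*/n}^{t_*}e^{-2s}ds\le\int_0^{t_*}e^{-2s}g(t+s)\,ds\le n\bar g\int_0^{t_*/n}e^{-2s}ds .
\]
The upper bound is $e^{2t_*(1-1/n)}=c^2$ times the lower bound. Using the upper bound at time $t$ and the lower bound at time $0$ gives \eqref{Andecay}.

\textbf{Step 3} (assembling the blocks). For $l=1,\dots,p$, let $n_l$ be the number of indices $l,l+p,l+2p,\dots$ that do not exceed $d$. Then $\sum_ln_l=d$ and $n_l\le n:=\lceil d/p\rceil$. Let $\tC$ act as $A_{n_l}$ on the span of $e_l,e_{l+p},\dots$, in this order, and put
\[
 C:=K^{1/2}\tC K^{-1/2},\qquad D:=\diag(n_1,\dots,n_p,0,\dots,0).
\]
Since $p\le m$, the matrix $\tD=D$ is the symmetric part of $\tC$. So $(C,D)\in\IK$, and this pair is $c$-optimal by \eqref{Andecay}. We have $\|D\|_\F^2\le dn$, and $\tJ_{ij}=0$ unless $|i-j|=p$. By \eqref{Anbounds}, $W\le\frac{\pi^2}{3\tau^2}dn^2$ and $\tJ_{ij}^2\le\frac{n^2}3(1+\pi^2/\tau^2)$. Inserting this into \eqref{identity} yields $\|C\|_\F^2\le\Phi(n,\delta_p(K))$.
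\end{proof}

For $p=m$ and large $d/m$, the above pair has about $m\tau/(2\pi)$ frequencies per unit length. The lower bound rests on the fact that no $c$-optimal pair can exceed this density on large intervals.

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
We use the notation of Lemma \ref{lem:structure}.

\textbf{Step 1} (counting frequencies). Let $\nu(R):=\#\{j:|\omega_j|\le R\}$. We claim that for $R\ge0$ and $\eps,r>0$,
\begin{equation}\label{count}
 \nu(R)\le\frac{m(\tau+\eps)}\pi(R+r)+\frac2\pi\coth\Big(\frac\eps2\Big)\sum_{|\omega_j|\le R}\frac1{R+r-|\omega_j|}.
\end{equation}
We may assume $\nu:=\nu(R)\ge1$. Let $E\subset\CC^d$ be the sum of the generalized eigenspaces of $\tC$ with $|\omega_j|\le R$, so that $\dim E=\nu$. Let $A:=\tC|_E$, and let $B:E\to\CC^m$ be given by the first $m$ rows of $(2\tD)^{1/2}$. The other rows vanish, so $|Bx|^2=2\Re\langle x,Ax\rangle$ for $x\in E$. With adjoints taken in $E$, this means
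\begin{equation}\label{BB}
 B^*B=A+A^* .
\end{equation}
Put $t_*:=\tau+\eps$ and $q:=e^{-\eps}$. By $c$-optimality, $\|e^{-At_*}\|\le q$. Together with \eqref{BB} this gives
\[
 G:=\int_0^{t_*}e^{-A^*t}B^*Be^{-At}\,dt=I-e^{-A^*t_*}e^{-At_*}\ge(1-q^2)I .
\]
If $u_1,\dots,u_\nu$ is an orthonormal basis of $E$, then the functions $\psi_l(t):=Be^{-At}G^{-1/2}u_l$ are orthonormal in $L^2(0,t_*;\CC^m)$. Define
\[
 h(\xi):=\sum_{l=1}^\nu\Big|\int_0^{t_*}e^{i\xi t}\psi_l(t)\,dt\Big|^2,\qquad\xi\in\R .
\]
Plancherel's theorem, and Bessel's inequality applied to each of the functions $e^{-i\xi t}e_1,\dots,e^{-i\xi t}e_m$, show that
\begin{equation}\label{h1}
 \int_\R h(\xi)\,d\xi=2\pi\nu,\qquad h(\xi)\le mt_* .
\end{equation}
For a second bound on $h$, write $A_\xi:=A-i\xi I$. Evaluating the integrals gives
\[
 h(\xi)=\big\|BA_\xi^{-1}(I-e^{-A_\xi t_*})G^{-1/2}\big\|_\F^2\le\frac{(1+q)^2}{1-q^2}\,\|BA_\xi^{-1}\|_\F^2 .
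\]
Since $B^*B=A_\xi+A_\xi^*$, we have $\|BA_\xi^{-1}\|_\F^2=2\Re\tr(A_\xi^{-1})$. Therefore
\begin{equation}\label{h2}
 h(\xi)\le\coth\Big(\frac\eps2\Big)\sum_{|\omega_j|\le R}\frac2{1+(\xi-\omega_j)^2}.
\end{equation}
The integral of the $j$-th summand over $|\xi|>R+r$ is at most $4/(R+r-|\omega_j|)$. We bound $h$ by \eqref{h1} for $|\xi|\le R+r$ and by \eqref{h2} elsewhere. Integration gives \eqref{count}.

\textbf{Step 2} (a lower bound on $W$). Put
\[
 N:=\frac dm,\qquad U:=\frac{\pi^2dN^2}{3\tau^2},\qquad V:=2dN,\qquad\eta:=\frac{\log(1+N)}{\sqrt N}.
\]
If $\theta(N)=5\eta\ge1$, there is nothing to prove. Otherwise $\sqrt N>5\log2>3$, and hence $\log(1+N)>2$. Thus
\begin{equation}\label{eta}
 N>9,\qquad\frac2{\sqrt N}\le\eta,\qquad\frac3N\le\frac\eta2 .
\end{equation}
Choose $\eps:=\tau/\sqrt N$, $R_0:=\pi N/(\tau+\eps)$ and $r:=R_0/N$. We multiply \eqref{count} by $2R$ and integrate over $[0,R_0]$. The left-hand side becomes $\sum_j(R_0^2-\omega_j^2)_+\ge dR_0^2-W$. Since $m(\tau+\eps)R_0/\pi=d$, we find
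\[
 dR_0^2-W\le dR_0^2\Big(\frac23+\frac1N\Big)+\frac4\pi\,dR_0\coth\Big(\frac\eps2\Big)\log(1+N).
\]
We now use $(1-2/\sqrt N)U\le dR_0^2/3\le U$, $R_0\le\pi N/\tau$ and $\coth x\le1+1/x$. This gives
\[
 W\ge\Big(1-\frac2{\sqrt N}-\frac3N-\frac{24}{\pi^2}\eta\Big)U-\eta\,\frac{4dN^{3/2}}\tau .
\]
Here $24/\pi^2<5/2$ and $4dN^{3/2}/\tau\le2\sqrt{UV}\le U+V$. With \eqref{eta} we arrive at
\begin{equation}\label{Wlow}
 W\ge(1-5\eta)U-\eta V .
\end{equation}

\textbf{Step 3} (conclusion). As $D$ has trace $d$ and rank at most $m$, we have $2\|D\|_\F^2\ge V$. Moreover $d=V/(2N)\le\eta V$. Hence
\[
 2\|D\|_\F^2-d+W\ge(1-5\eta)(U+V).
\]
For $m\ge2$ we have $\varphi(k_2/k_1)=0$, and the claim follows from \eqref{identity}. For $m=1$, the last sum in \eqref{identity} is at least $\varphi(k_2/k_1)|\tJ e_1|^2$. By \eqref{column} and \eqref{Wlow},
\[
 |\tJ e_1|^2\ge\frac{d^2-1}3-2\eta d+(1-5\eta)\frac{\pi^2d^2}{3\tau^2}\ge(1-5\eta)\frac{d^2}3\Big(1+\frac{\pi^2}{\tau^2}\Big),
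\]
because \eqref{eta} implies $\frac13+2\eta d\le3\eta d\le\frac53\eta d^2$. This completes the proof.
\end{proof}

Let us relate these proofs to earlier work. The trace argument at the start of Lemma \ref{lem:structure} is from \cite{GM}, and the reduction via Theorem \ref{thm:ASS} is the approach of \cite{AS}. The drifts in \cite{LNP,GM,AS} are built from a prescribed Lyapunov matrix, as full matrices in its eigenbasis. We prescribe the spectrum instead, and realize it by a sparse matrix in the eigenbasis of $K$. The spectrum of \eqref{An} is a case of a known determinant evaluation; see the Appendix. Inequality \eqref{count} is a finite, vector-valued analog of Landau's density condition \cite{La}. The idea of proving such conditions by comparing Bessel's inequality with Plancherel's theorem is taken from Nitzan and Olevskii \cite{NO}.

\begin{remark}
The pair with $p=1$ lies strictly below the bound \eqref{ASbound} for all $d$, $K$ and $c$. Indeed, $\|C\|_\F\le d+\sqrt{\kappa(K)}\,\|\tJ\|_\F$, and \eqref{trace2} and \eqref{Anbounds} give
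\[
 \frac{\|\tJ\|_\F}{\sqrt d\,(d-1)}\le\sqrt{1+\frac{\pi^2}{3\tau^2}}<\frac\pi{\sqrt3}(1+\coth\tau)=\frac{2\pi c^2}{\sqrt3\,(c^2-1)}.
\]
For fixed $c$, Theorem \ref{thm:main}(a) improves \eqref{ASbound} at least by a factor of order $\sqrt{\min\{d,\kappa(K)\}}$.
\end{remark}

\subsection{Time-dependent FP-equations}
The next theorem answers (P3). Its upper bound gives the decay from every initial time, while its lower bound only assumes the decay from time $0$.

\begin{theorem}\label{thm:time}
Let $K$ and $c>1$ be given.
\begin{enumerate}
\item[(a)] There is a smooth admissible family, with $D$ constant and of rank one, such that $\|S(t,s)\|_{\BV}\le ce^{-\lo(t-s)}$ for $0\le s\le t$, and
\[
 \sup_{t\ge0}\|C(t)\|_\F\le3\lo\sqrt{\kappa(K)}\;d\,\Big(1+\frac1{\log c}\Big).
\]
\item[(b)] If $k_1<k_2$, then every admissible family with $\|S(t,0)\|_{\BV}\le ce^{-\lo t}$ for $t\ge0$ satisfies
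\[
 \limsup_{t\to\infty}\|C(t)\|_\F\ge\frac{\lo}{26}\sqrt{\frac{k_2}{k_1}}\;d\,\Big(1+\frac1{\log c}\Big).
\]
\end{enumerate}
\end{theorem}

For $K=\diag(1,\kappa,\dots,\kappa)$, $\kappa>1$, the two bounds agree up to an absolute factor. Part (b) applies to constant coefficients too. So it shows that the upper bound in Corollary \ref{cor}(a) has the right order also in the finitely many dimensions with $\theta(d)\ge\frac12$.

\begin{proof}[Proof of Theorem \ref{thm:time}(a)]
We pass to a rotating frame that absorbs most of the couplings $a_2,\dots,a_{d-1}$. Let $J_1$ be the anti-symmetric matrix obtained from $A_d$ by setting its first row and column to zero. Define
\[
 \Omega:=(1-1/d)J_1,\qquad\tC(t):=e^{\Omega t}(A_d-\Omega)e^{-\Omega t},\qquad D:=de_1e_1^T .
\]
The matrix $e^{\Omega t}$ is orthogonal and fixes $e_1$. Thus $\tC(t)$ has the symmetric part $D=\tD$, and $(C(t),D)\in\IK$.

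If $A_d-\Omega$ had an eigenvalue with non-positive real part, the first entry of a corresponding eigenvector would vanish. This is impossible for a tridiagonal matrix with non-zero off-diagonal entries. So each $C(t)$ is positive stable. The substitution $x=K^{1/2}e^{\Omega t}y$ turns \eqref{FP} into the FP-equation with the constant matrices $(A_d,D)$. Hence the family is admissible.

We have $T(t,s)=e^{\Omega t}e^{-A_d(t-s)}e^{-\Omega s}$, so the decay estimate follows from \eqref{ST} and \eqref{Andecay}. Finally, \eqref{Anbounds} and $(d-2)/d^2\le1/8$ give
\[
 \frac{\|C(t)\|_\F^2}{\kappa(K)}\le\|A_d-\Omega\|_\F^2\le d^2+2a_1^2\Big(1+\frac{d-2}{d^2}\Big)
 \le d^2\Big(\frac74+\frac{3\pi^2}{4\tau^2}\Big),
\]
which is at most $9d^2(1+1/\tau)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:time}(b)]
We may assume that $\mu:=k_2^{-1/2}\limsup_{t\to\infty}\|C(t)\|_\F$ is finite. It suffices to show that $d\le2\mu$ and $d/\tau\le24\mu$.

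\textbf{Step 1} (a limit equation). Let $Y(t):=e^tT(t,0)$. By \eqref{ST}, $\|Y\|\le c$. Liouville's formula gives
\[
 \frac d{dt}\log\det Y=d-\tr\tD=(d-\tr D)+\sum_{j\ge2}\Big(1-\frac1{k_j}\Big)D_{jj}.
\]
All terms on the right are non-negative, and $\det Y\le c^d$. Hence $\det Y\ge1$, and the bounded functions $d-\tr D$ and $D_{jj}$, $j\ge2$, are integrable on $(0,\infty)$. Since $D_{ij}^2\le dD_{jj}$, it follows that $\tD-de_1e_1^T\in L^2(0,\infty)$.

Along a subsequence of integers $n\to\infty$, the translates $\tC(n+\cdot)$ converge weakly-$*$ in $L^\infty(0,\infty)$. Their limit has the form $de_1e_1^T+J(t)$ with $J(t)$ anti-symmetric. From $k_2\sum_{j\ge2}\tC_{j1}^2\le\|C\|_\F^2$ we get $|J(t)e_1|\le\mu$ for a.e.\ $t$. By the Arzel\`a-Ascoli theorem we may also assume that $Y(n+\cdot)$ converges locally uniformly to a Lipschitz function $X$. Let $\Sigma:=de_1e_1^T-I$. Passing to the limit in the integrated equation for $Y$ gives
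\begin{equation}\label{limit}
 \dot X=-(\Sigma+J)X,\qquad\|X\|\le c,\qquad\det X\ge1 .
\end{equation}
In particular $\|X^{-1}\|\le c^{d-1}$.

\textbf{Step 2} ($d\le2\mu$). The function $y(t):=X(t)^{-T}X(0)^Te_1$ is bounded and solves $\dot y=(\Sigma-J)y$, $y(0)=e_1$. Put $g:=2y_1^2-|y|^2\le|y|^2$. Since $Je_1\perp e_1$,
\[
 \dot g=(d-2)g+d|y|^2+4y_1\langle Je_1,y\rangle\ge(d-2)g+(d-2\mu)|y|^2 .
\]
If $d>2\mu$, then $\dot g\ge(2d-2-2\mu)g$ with a positive coefficient. As $g(0)=1$, this contradicts the boundedness of $y$.

\textbf{Step 3} ($d/\tau\le24\mu$). For $\tau\ge1/12$ this follows from Step 2, so let $\tau<1/12$. Put
\[
 Q:=XX^T,\qquad b:=c^6,\qquad Z:=(bI+Q)(bI-Q)^{-1}.
\]
If $q_j$ are the eigenvalues of $Q$, then those of the symmetric matrix $Z$ are $\coth h_j$ with $h_j:=\frac12\log(b/q_j)$. By \eqref{limit}, $h_j\ge2\tau$ and $\sum_jh_j\le3d\tau$. Since $\coth$ is convex and decreasing on $(0,\infty)$,
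\begin{equation}\label{Z}
 I\le Z\le\Big(1+\frac1{2\tau}\Big)I,\qquad\tr Z\ge d\coth(3\tau).
\end{equation}
We have $\dot Q=-(\Sigma+J)Q-Q(\Sigma-J)$ and $\tr\Sigma=0$. Moreover, $2b(bI-Q)^{-1}=Z+I$ and $2Q(bI-Q)^{-1}=Z-I$. These identities yield
\[
 \dot Z=\Sigma-Z\Sigma Z+ZJ-JZ,\qquad\frac d{dt}\log\det(bI-Q)=\tr(\Sigma Z).
\]
Let $z:=Z_{11}$, so that $\tr(\Sigma Z)=dz-\tr Z$. The function $\log\det(bI-Q)$ is bounded. Hence the second equation and \eqref{Z} show that
\begin{equation}\label{zmean}
 \liminf_{t\to\infty}\frac1t\int_0^tz(s)\,ds\ge\coth(3\tau).
\end{equation}
Let $w:=Ze_1-ze_1$. This is the component of $(Z-(1+\frac1{4\tau})I)e_1$ orthogonal to $e_1$, so $|w|\le1/(4\tau)$ by \eqref{Z}. The $(1,1)$-entry of the equation for $Z$ reads
\[
 \dot z+(d-1)(z^2-1)=|w|^2+2\langle w,Je_1\rangle\le\frac1{16\tau^2}+\frac\mu{2\tau}.
\]
We average over $[0,t]$ and let $t\to\infty$. Since $z$ is bounded, \eqref{zmean} and Jensen's inequality give
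\[
 \frac{d-1}{\sinh^2(3\tau)}\le\frac1{16\tau^2}+\frac\mu{2\tau}.
\]
For $\tau<1/12$ we have $\sinh^2(3\tau)\le\frac{48}5\tau^2$. Therefore $24\mu\tau\ge5d-8\ge d$.
\end{proof}

\section{Examples}\label{sec4}

\subsection{Low dimensions}
For $d=3$, $p=1$ and $\lo=1$, the pair of Theorem \ref{thm:main}(a) is given by $D=\diag(3,0,0)$ and
\[
 \tC=\begin{pmatrix}3&a_1&0\\-a_1&0&a_2\\0&-a_2&0\end{pmatrix},\qquad
 a_1^2=\frac{8(1+\beta^2)}3,\quad a_2^2=\frac{1+4\beta^2}3,\quad\beta=\frac{2\pi}{3\tau}.
\]
The characteristic polynomial is $(z-1)((z-1)^2+4\beta^2)$. At all multiples of $t_*=3\tau/2$ we have $e^{-\tC t}=e^{-t}I$, so the propagator norm of the FP-equation equals $e^{-t}$ at these times.

For $d=2$ our coupling is $a_1=\sqrt{1+\pi^2/(4\tau^2)}$, while the matrix in \cite[\S4.1]{AS} has the smaller coupling $\coth\tau$. So our pairs need not be exact minimizers in a fixed dimension.

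\subsection{High dimensions}
Let $c$ be fixed and $d\to\infty$.

\emph{Bounded condition number.} Let $k_1<k_2$, and let $\kappa(K)$ stay bounded. By Corollary \ref{cor}(b), constant coefficients require $\Gamma(K,c)\sim\frac\pi{\sqrt3\,\tau}d^{3/2}$. This holds however close $K$ is to the identity, although the pair $(I,I)$ with $\|C\|_\F=\sqrt d$ suffices for $K=I$. By Theorem \ref{thm:time}, the exact order for time-dependent coefficients is $d$.

\emph{Power laws.} Let $k_j=j^\alpha$ with $\alpha>0$. The bound \eqref{ASbound} has the order $d^{(3+\alpha)/2}$. But $\varphi(k_{j+1}/k_j)=\mathcal O(j^{-2})$, so $\delta_1(K)$ is bounded. Hence $\Gamma(K,c)\sim\frac\pi{\sqrt3\,\tau}d^{3/2}$ for every $\alpha$.

\emph{Geometric spectra.} Let $k_j=r^{j-1}$ with $r>1$. Then \eqref{ASbound} grows exponentially in $d$. All ratios $k_j/k_i$, $i<j$, are at least $r$. So \eqref{identity} and \eqref{trace2} give
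\[
 \|C\|_\F^2\ge d^2+\frac{r+r^{-1}}2\,(d^2-d+W)
\]
for every $c$-optimal pair, with equality if $C$ is tridiagonal. By \eqref{Anbounds} and \eqref{Wlow},
\[
 \Gamma(K,c)\sim\sqrt{\frac{r+r^{-1}}2}\;\frac\pi{\sqrt3\,\log c}\;d^{3/2}.
\]

\section{Conclusion}\label{sec5}

For fixed $c>1$, the maximal decay rate can always be reached with a tridiagonal drift of size $\mathcal O(\lo d\sqrt{d+\kappa})$, in place of the $\mathcal O(\lo\sqrt\kappa\,d^{3/2})$ of \cite{AS}. As a bound in terms of $d$, $\kappa$ and $c$, our estimate is asymptotically exact for $d\to\infty$, including its constants. The power $d^{3/2}$ arises because a diffusion of rank one limits the density of the $d$ frequencies of the drift to about $(\log c)/(2\pi)$. Time-dependent coefficients avoid this cost, and their worst-case size is of the order $\lo\sqrt\kappa\,d\,(1+1/\log c)$.

We have not determined the exact minimizers for fixed $d\ge3$, the asymptotics of $\Gamma(K,c)$ for every pattern of large gaps in the spectrum of $K$, or the best constants in Theorem \ref{thm:time}.

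\appendix
\section{The spectrum of $A_n$}

Up to a diagonal similarity and an affine change, \eqref{An} is the recurrence matrix of the Hahn polynomials with the imaginary parameters $\pm i/\beta$. The spectra of such recurrence matrices are known, see \cite{Ask,Ho}. The degenerate case $\beta=0$ is treated in \cite{DFT}. For completeness we give a direct proof.

\begin{lemma}\label{lem:spectrum}
For $n\ge2$ and any $\beta\in\R$, the matrix \eqref{An} has the eigenvalues $1+i\beta(2j+1-n)$, $j=0,\dots,n-1$.
\end{lemma}

\begin{proof}
Let $y:=x-\frac12$, and let $\mathcal P$ be the complex span of $1,y^2,\dots,y^{2n-2}$. Every $u\in\mathcal P$ satisfies $u(1-x)=u(x)$. With $g(x):=(x-n)(1+i\beta x)$ define
\[
 (Mu)(x):=\frac{g(x)u(x+1)-g(1-x)u(x-1)}{2x-1}.
\]
Since $u(x-1)=u(2-x)$, the numerator is twice the odd part of $g(x)u(x+1)$ with respect to $y$. For $u=y^{2j}$ we have
\[
 g(x)u(x+1)=i\beta y^{2j+2}+\big(1+i\beta(2j+1-n)\big)y^{2j+1}+\text{lower powers of }y .
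\]
So $M$ maps $\mathcal P$ to itself and is triangular in the basis $(y^{2j})$, with the claimed eigenvalues on its diagonal.

Now use $u(1),\dots,u(n)$ as coordinates on $\mathcal P$. We have $g(n)=0$, $g(0)=-n$ and $u(0)=u(1)$. Hence the matrix of $M$ in these coordinates is tridiagonal with diagonal $(n,0,\dots,0)$, and
\[
 M_{j,j+1}M_{j+1,j}=-\frac{g(j)\,g(-j)}{4j^2-1}=-a_j^2 .
\]
The characteristic polynomial of a tridiagonal matrix depends only on its diagonal and on these products. Thus $M$ and $A_n$ have the same eigenvalues.
\end{proof}

\end{document}
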